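\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Gt}{\mathrm{G}_{2}}
\newcommand{\Ff}{\mathrm{F}_{4}}
\newcommand{\PD}{\mathrm{P}D^{\times}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kb}{\overline{k}}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGSp}{PGSp}

\theoremstyle{plain}
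\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Depth preserving property for $\mathrm{G}_{2}$]{Depth preserving property of exceptional theta correspondences and of the local Langlands correspondence for $\mathrm{G}_{2}$ in arbitrary residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theta correspondences for the dual pairs $\Gt\times\PGL_{3}$, $\Gt\times\PD$, $\Gt\times\PGSp_{6}$, and $\Gt\times\Ff$ over a $p$-adic field preserve depth for every $p$, including $p=2$ and $p=3$.
We deduce that Gan--Savin's local Langlands correspondence for $\Gt$ preserves depth if and only if $p\neq2$.
The proof has two main steps.
We show that the Moy--Prasad characters occurring in a minimal representation are given by root elements, and we prove an instability theorem for root elements which is valid over imperfect fields of any characteristic.
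\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_{p}$.
Moy and Prasad (\cite{MP94,MP96}) attached a rational number $\depth(\pi)$ to each irreducible smooth representation $\pi$ of a reductive group over $F$.
An $L$-parameter $\phi$ also has a depth, namely its largest ramification break.
One expects the local Langlands correspondence to match these two numbers when $p$ is not too small.
For a given group, the problem is then to prove this and to find the primes for which it fails.
Equality is known for
\begin{itemize}
\item
general linear groups and their inner forms, for every $p$ (\cite{Yu,ABPS}),
\item
$\GSp_{4}$, for odd $p$ (\cite{Ga}),
\item
symplectic groups, for odd $p$, as a consequence of \cite{BHS} (see Section \ref{subsec:known}), and
\item
unitary groups, for $p$ large compared with the rank (\cite{Oi1,Oi2}).
\end{itemize}

This paper concerns the exceptional group $\Gt$.
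Its local Langlands correspondence was constructed for every $p$ by Gan and Savin, by means of exceptional theta correspondences.
These arise from the dual pairs $\Gt\times H\subset G$ in the following table, where $G$ is adjoint and $D$ is a cubic central division algebra over $F$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$G$ & split $\mathrm{E}_{6}$ & $\mathrm{E}_{6}^{D}$ & split $\mathrm{E}_{7}$ & split $\mathrm{E}_{8}$\\ \hline
$H$ & $\PGL_{3}$ & $\PD$ & $\PGSp_{6}$ & $\Ff$\\ \hline
\end{tabular}
\end{center}
We say that irreducible representations $\pi$ of $\Gt(F)$ and $\sigma$ of $H(F)$ \textit{correspond} if $\pi\boxtimes\sigma$ is a quotient of the minimal representation $\Pi$ of $G(F)$.

\begin{thm}[{\cite[Theorem 1.1]{GS23a} and \cite[Main Theorem]{GS23b}}]\label{thm:GS}
Every irreducible representation $\pi$ of $\Gt(F)$ corresponds to an irreducible representation $\sigma$ of exactly one of $\PD$ and $\PGSp_{6}(F)$.
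There is a surjection $\LL$ from the irreducible representations of $\Gt(F)$ onto the $L$-parameters of $\Gt$ with the following properties.
\begin{enumerate}
\item
In the first case, $\LL(\pi)$ is the composite of the $L$-parameter of $\sigma$ with $\SL_{3}(\C)\subset\Gt(\C)$.
\item
In the second case, the composite of $\LL(\pi)$ with $\Gt(\C)\subset\SO_{7}(\C)$ is the $L$-parameter of the constituents of $\sigma|_{\Sp_{6}(F)}$.
\end{enumerate}
\end{thm}

We determine exactly when $\LL$ preserves depth.

\begin{thm}[Theorems \ref{thm:odd} and \ref{thm:two}]\label{thm:introLLC}
If $p\neq2$, then every irreducible smooth representation $\pi$ of $\Gt(F)$ satisfies
\[
\depth(\pi)=\depth\bigl(\LL(\pi)\bigr).
\]
If $p=2$, then this equality fails for some $\pi$, whatever the field $F$.
\end{thm}

To pass from $H$ to $\Gt$, we transport depth around the following square.
Oi used this method in \cite{Oi2} to pass from odd to even unitary groups.
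\[
\xymatrix{
\pi\ar@{~>}[rr]^-{\text{LLC for $\Gt$}}\ar@{<~>}[d]_-{\Pi}&&\LL(\pi)\ar@{<~>}[d]\\
\sigma\ar@{~>}[rr]^-{\text{known LLC}}&&\phi_{\sigma}
}
\]
For classical dual pairs and odd $p$, the left arrow preserves depth by a theorem of Pan (\cite{Pan}).
Pan's proof, and the proof by moment maps of Loke--Ma (\cite[Appendix B]{LM}), rest on Waldspurger's analysis of lattice models of the Weil representation (\cite{Wal}).
For exceptional dual pairs there are explicit results in depth zero (see, for example, \cite{GS04}), but we know of no published counterpart of Pan's theorem.
Most of this paper is devoted to proving one, with no condition on $p$.

\begin{thm}[Theorem \ref{thm:theta}]\label{thm:introtheta}
Let $p$ be any prime, and let $\Gt\times H$ be any of the four dual pairs above.
If $\pi$ and $\sigma$ correspond, then $\depth(\pi)=\depth(\sigma)$.
\end{thm}

For small $p$, the Lie algebra of the dual pair need not be a direct summand of that of $G$ modulo $p$, the exponential map is not available at small depth, and maximal tori can be wildly ramified.
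The following two results let us avoid these difficulties.
\begin{description}
\item[Characters in the minimal representation]
Every nontrivial character of a Moy--Prasad quotient $G_{x,s}/G_{x,s+}$, with $s>0$, which occurs in $\Pi$ is given by a root element (Proposition \ref{prop:root}).
\item[Instability of root elements]
A root element which is orthogonal to the Lie algebra of one member of the dual pair is unstable for the other member (Proposition \ref{prop:unstable}).
We need this over a field of Laurent series, and not only over its algebraic closure, because $p$ may divide the denominators of $x$.
\end{description}
Given these, a descent along the building, of the kind introduced by Moy--Prasad, yields an exceptional analogue of Waldspurger's generation theorem (Theorem \ref{thm:gen}).
Theorem \ref{thm:introtheta} follows at once.

Section \ref{sec:pre} collects the facts that we use on dual pairs and minimal representations.
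The two results above are proved in Sections \ref{sec:char} and \ref{sec:inst}.
We treat the theta correspondences in Section \ref{sec:theta} and the local Langlands correspondence in Section \ref{sec:LLC}.

\setcounter{tocdepth}{2}
\tableofcontents

\medbreak
\noindent{\bfseries Notation.}\quad
We write $\pp$ for the maximal ideal of the integers of $F$, $k$ for the residue field, and $F^{\mathrm{ur}}$ for the maximal unramified extension.
Valuations extend the normalized valuation $\val$ of $F$.
Representations are smooth and complex.
For a reductive group $J$ over $F$ and a point $x$ of its building, $J_{x,r}\subset J(F)$ denotes the Moy--Prasad subgroup.
The depth of an irreducible representation $\pi$ is the least $r\geq0$ such that $\pi^{J_{x,r+}}\neq0$ for some $x$.
The depth of an $L$-parameter is the least $r\geq0$ such that it is trivial on the ramification group $I_{F}^{r+}$.

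\section{Exceptional dual pairs and minimal representations}\label{sec:pre}

\subsection{Structure of the dual pairs}\label{subsec:pairs}
Throughout, $(H_{1},H_{2})$ is the pair $(\Gt,H)$ in either order.
We recall some standard features of the construction of these pairs from root data, or from octonion and Jordan algebras (see \cite{MS,Rum}).

Suppose first that $G$ is split.
Then the groups and their embeddings are defined over $\Z$, and the statements below hold over every field.
Fix split maximal tori $T_{i}\subset H_{i}$.
The centralizer $T$ of $T_{1}T_{2}$ is a split maximal torus of $G$.
Let $\g$ and $\h_{i}$ be the Lie algebras of $G$ and $H_{i}$, and let $\g'$ be that of the simply connected cover of $G$.
We write $e_{\alpha}$ for Chevalley root vectors and $u_{\alpha}(c)$ for the elements of the root group $U_{\alpha}$.
There is a perfect invariant pairing
\[
\kappa\colon\g'\times\g\rightarrow\mathbb{G}_{a},\qquad \kappa(e_{\alpha},e_{-\alpha})=1\quad\text{for every root $\alpha$ of $G$},
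\]
by which we identify $\g'$ with $\g^{\ast}$.
We also evaluate $\kappa$ on $\g'\times\g'$ through the natural map $\g'\rightarrow\g$.
By convention, all roots of $\PGL_{3}$ are short.

\begin{itemize}
\item[(D1)]
The nonzero weights of $T_{i}$ on $\g$ are the roots of $H_{i}$, and the long roots have multiplicity one.
If $H_{i}\neq\Ff$, then the short roots form a system of type $\mathrm{A}_{2}$ or $\mathrm{A}_{3}$ which generates $X^{\ast}(T_{i})$.
\item[(D2)]
Let $\{i,j\}=\{1,2\}$.
The Levi subgroup $L_{i}:=Z_{G}(T_{j})$ has center of dimension $\dim T_{j}$.
It is of type $\mathrm{D}_{4}$, $\mathrm{A}_{2}\times\mathrm{A}_{2}$, $\mathrm{A}_{5}$, $\mathrm{E}_{6}$ when $H_{i}$ is $\Gt$, $\PGL_{3}$, $\PGSp_{6}$, $\Ff$, respectively.
The group $H_{i}$ is obtained from $L_{i}$ by folding: its elements $u_{\beta}(c)$ are products of elements $u_{\zeta}(\pm c)$ of $L_{i}$, where $\zeta$ runs over an orbit of a diagram automorphism.
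The roots in each orbit are pairwise orthogonal.
\item[(D3)]
For each short root $\beta$ of $H$, the weight space $\g_{\beta}=\g'_{\beta}$ is a copy of the split octonion algebra $\OO$, in which the root vector $e_{\beta}$ of $H$ is $\pm1$.
The norm of $\OO$ is invariant under the derived group of the Levi subgroup of type $\mathrm{D}_{4}$.
Up to signs and conjugations, $\kappa$ on $\g_{\beta}\times\g_{-\beta}$ is the polar form of the norm.
If $\beta,\gamma$ are short roots at angle $120^{\circ}$, then the bracket $\g_{\beta}\times\g_{\gamma}\rightarrow\g_{\beta+\gamma}$ is the multiplication of $\OO$, again up to signs and conjugations.
If $a\in\g_{\beta}$ has trace zero and $\delta$ is a root of $H$ such that $\beta+\delta$ is a short root, then $[e_{\delta},a]=\pm a$.
\end{itemize}

The pair $\Gt\times\PD\subset\mathrm{E}_{6}^{D}$ splits over $F^{\mathrm{ur}}$.
It is obtained by twisting the Frobenius action by an element of $\PGL_{3}(F)$ which normalizes the chosen torus and rotates an alcove.
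The chosen torus $S$ of $\Gt$ is a maximal split torus of $G$, and the roots of $(G,S)$ form a system of type $\Gt$.
The long root groups are copies of $F$ and the short ones are copies of $D$.
For short roots $\gamma,\eta$ at angle $120^{\circ}$ and $y,w\in D$, we have
\begin{equation}\label{eq:hex}
u_{\gamma}(y)u_{\eta}(w)u_{\gamma}(y)^{-1}\in u_{\eta}(w)\,u_{\gamma+2\eta}\bigl(\pm\Trd(yw^{\#})\bigr)\,U_{\gamma+\eta}U_{2\gamma+\eta},
\end{equation}
where $ww^{\#}=\Nrd(w)$.
When $G$ is split, we put $S:=T$ and call every root of $(G,S)$ long.

\subsection{Moy--Prasad quotients}\label{subsec:MP}
Over $F^{\mathrm{ur}}$, we use the Chevalley model to identify the apartment of $T$ with $X_{\ast}(T)_{\R}$, and likewise for $T_{i}$.
Let $\A$ and $\A_{i}$ be the subsets fixed by Frobenius.
They are apartments of $G$ and $H_{i}$ over $F$.
For $\PD$ we get a single point, the barycenter of the alcove, and the resulting filtration of a short root group $U_{\eta}\cong D$ at $x\in\A$ is given by $\val+\eta(x)$.
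We have $\A_{1}\times\A_{2}\subset\A$.
By (D2), $H_{i,x_{i},r}\subset G_{x,r}$ for $x=(x_{1},x_{2})$ and $r\geq0$.

Let $x\in\A$ and $s>0$.
The quotient $G_{x,s}/G_{x,s+}$ is a $k$-vector space.
Taking leading coefficients identifies its base change to $\kb$ with the sum of the $T$-weight spaces of $\g(\kb)$ whose weights $\alpha$ satisfy $\alpha(x)\equiv s\bmod\Z$.
Fix a nontrivial character of $k$.
Then each character of $G_{x,s}/G_{x,s+}$ is given by a $k$-linear form, hence by an element
\[
X\in\g'(\kb)\quad\text{all of whose weights $\alpha$ satisfy $\alpha(x)\equiv-s\bmod\Z$.}
\]
We denote this character by $\chi_{X}$.
The identification is equivariant for the reductive quotient at $x$, which over $\kb$ is the subgroup of $G_{\kb}$ generated by $T$ and the $U_{\alpha}$ with $\alpha(x)\in\Z$.
It is also compatible with restriction to $H_{i}$.

The next lemma is the basic step in the descent of \cite{MP94}.
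It holds, with the same proof, for $\Gt$ in place of $G$.

\begin{lem}\label{lem:move}
Let $v$ be a vector in a representation of $G(F)$ on which $G_{x,s}$ acts by $\chi_{X}$.
Suppose that $\lambda\in X_{\ast}(S)_{\R}$ is positive on every weight of $X$; we allow $X=0$.
Then, for small $\varepsilon>0$, the vector $v$ is fixed by $G_{x+\varepsilon\lambda,s'+}$ for every $s'<s$ close enough to $s$.
\end{lem}

\begin{proof}
For small $\varepsilon$, an affine root $a$ satisfies $a(x+\varepsilon\lambda)\geq s$ only if $a(x)>s$, or $a(x)=s$ and the gradient of $a$ is nonnegative on $\lambda$.
The character $\chi_{X}$ is trivial on the corresponding affine root groups and on $Z_{G}(S)_{s}$.
So $v$ is fixed by $G_{x+\varepsilon\lambda,s}$.
This group equals $G_{x+\varepsilon\lambda,s'+}$ for $s'$ slightly less than $s$.
\end{proof}

\subsection{Minimal representations}\label{subsec:min}
Let $\alpha$ be a long root of $(G,S)$.
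The groups $U_{\eta}(F)$ with $\langle\alpha^{\vee},\eta\rangle>0$ generate a Heisenberg group $N=N_{\alpha}$ with center $Z=U_{\alpha}(F)$.
The roots of $N/Z$ come in pairs $\{\eta,\alpha-\eta\}$, and root groups from different pairs commute.
We use only the following properties of the minimal representation (see \cite{KS,Rum,GS05}).
\begin{itemize}
\item[(M1)]
$\Pi$ is irreducible, infinite-dimensional, and unitarizable, and it has nonzero Iwahori-fixed vectors.
\item[(M2)]
For every nontrivial character $\psi$ of $Z$, the space of coinvariants $\Pi_{Z,\psi}$ is an irreducible representation of $N$.
\end{itemize}

Let $M=M_{\alpha}$ be the simply connected cover of the derived group of $Z_{G}(\alpha^{\vee})$.
Its relative roots are the roots orthogonal to $\alpha$.
The group $M(F)$ centralizes $Z$, so it acts on $\Pi_{Z,\psi}$.
Let $M^{0}\subset M$ be the minimal Levi subgroup determined by $S$.
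For $G=\mathrm{E}_{6}^{D}$, we have $M=\SL_{2}(D)$ and $M^{0}$ is the diagonal subgroup.
In this case $\mathrm{diag}(a,b)$ acts on the two long root groups of $N/Z$ by $\Nrd(a)^{\pm1}$.

\section{Characters of Moy--Prasad quotients in the minimal representation}\label{sec:char}

A \textit{root element} of $\g'$ over a field is an element which is conjugate, over the algebraic closure, to a nonzero multiple of a root vector of $G$.
In this section we prove the following.

\begin{prop}\label{prop:root}
Let $x\in\A$ and $s>0$.
If $\chi_{X}$ occurs in $\Pi^{G_{x,s+}}$, then $X$ is zero or a root element.
\end{prop}

Here ``root'' means a root of $(G,S)$, unless we say otherwise.

\subsection{Lattice-fixed vectors in the Heisenberg representation}\label{subsec:heis}
Fix a long root $\alpha$ and a nontrivial character $\psi$ of $Z$, and put $\omega:=\Pi_{Z,\psi}$.
For $x\in\A$, let $d$ be the largest real number such that $\psi$ is nontrivial on $Z_{x,d}$.
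Let $s$ be any real number such that
\[
u:=2s-d>0.
\]
With $\eta$ running over the roots of $N/Z$, put
\[
A:=Z_{x,d+}\prod_{\eta}U_{\eta,x,s},\qquad
B:=Z\prod_{\eta}U_{\eta,x,(d-s)+}.
\]
Since $2s>d$, these are groups, $A\subset B$, and $A\cap Z=Z_{x,d+}$.
We extend $\psi$ to a character of $AZ$ trivial on $A$.
The lattice $B/Z$ is the annihilator of $AZ/Z$ under $\psi([-,-])$.
Hence, by (M2) and Mackey theory, $\omega^{A}$ is an irreducible representation of $B$.

\begin{lem}\label{lem:trivial}
The group $M_{x,u}$ acts trivially on $\omega^{A}$.
\end{lem}

\begin{proof}
This group normalizes $A$.
It is generated by $M^{0}_{u}$ and the $U_{\gamma,x,u}$ with $\gamma\perp\alpha$.
Let $m$ lie in one of these subgroups, and let $b\in U_{\eta,x,(d-s)+}$.
The components of $[m,b]$ in the root groups of $N/Z$ have depth greater than $u+d-s=s$.
Its component in $Z$ has depth greater than $u+2(d-s)=d$.
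So $[m,b]\in A$, and $m$ acts on $\omega^{A}$ by a scalar $c(m)$.

Choose a generic cocharacter $\mu$ of the maximal split torus of $M^{0}$.
Let $\Lambda^{+}$ (resp.\ $\Lambda^{-}$) be the product of the root groups of $N/Z$ on which $\mu$ is positive (resp.\ negative).
These abelian groups give a polarization, so $\omega\cong C_{c}^{\infty}(\Lambda^{-})$.
Evaluation at the identity spans the space of $\Lambda^{+}$-invariant linear forms on $\omega$.
It is nonzero on the characteristic function of $A\cap\Lambda^{-}$, which lies in $\omega^{A}$.
The minimal parabolic subgroup of $M(F)$ defined by $\mu$ normalizes $\Lambda^{+}$.
It therefore acts on the line $\omega_{\Lambda^{+}}$ by a character $\nu$, and $c(m)=\nu(m)$ whenever $m$ lies in this parabolic subgroup.
A character of the parabolic subgroup is trivial on its root groups.
Varying $\mu$, we conclude that every $U_{\gamma,x,u}$ acts trivially on $\omega^{A}$.

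It remains to show, for a fixed $\mu$, that $\nu$ is trivial on $M^{0}_{0+}$.
Apply what we have just proved at an arbitrary point $y\in\A$, with $u$ very small.
We find that $\nu$ is trivial on every element of $M^{0}(F)$ which lies in the group generated by $U_{\gamma,y,0+}$ and $U_{-\gamma,y,0+}$.
Now use the identity
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a-1&1\end{pmatrix}
=
\begin{pmatrix}1&0\\1-a^{-1}&1\end{pmatrix}
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
\begin{pmatrix}1&a^{-1}\\0&1\end{pmatrix}
\]
with $\val(a-1)>0$ and a suitable $y$.
If $G$ is split, it shows that $\nu$ is trivial on the groups $\gamma^{\vee}(1+\pp)$, and these generate $M^{0}_{0+}$.
If $M=\SL_{2}(D)$, it shows that $\nu(\mathrm{diag}(a,a^{-1}))=1$.
The group $M^{0}_{0+}$ is generated by these elements and by the $\mathrm{diag}(1,b)$ with $b\in\SL_{1}(D)$ and $\val(b-1)>0$.
Every such $b$ lies in the commutator subgroup of $\SL_{1}(D)$ (\cite{Rie}), so $\nu$ is trivial on $\mathrm{diag}(1,b)$ as well.
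\end{proof}

\subsection{Constraints on the support of a character}\label{subsec:supp}
Let $s>0$, and let $v\in\Pi$ be a nonzero vector on which $G_{x,s}$ acts by $\chi=\chi_{X}$.
We write $\Sigma$ for the set of roots $\eta$ such that $\chi$ is nontrivial on $U_{\eta,x,s}$.

\begin{lem}\label{lem:supp}
Let $\alpha$ be a long root.
\begin{enumerate}
\item
Suppose $\alpha\in\Sigma$.
After translating $v$ by an element of $N\cap G_{x,0}$, the set $\Sigma$ contains $\alpha$ and no root of $N/Z$, and $\chi$ is trivial on $M_{x,s}$.
\item
Suppose $\alpha\notin\Sigma$.
If $\Sigma$ contains a pair $\{\eta,\alpha-\eta\}$ of long roots of $N/Z$, then it contains a second pair $\{\eta',\alpha-\eta'\}$ of roots of $N/Z$.
\item
Let $G=\mathrm{E}_{6}^{D}$.
Suppose that $\alpha\notin\Sigma$, or that $\chi$ is trivial on $M_{x,s}$.
If $\Sigma$ contains no long root of $N/Z$, then it contains no root of $N/Z$.
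\end{enumerate}
\end{lem}

\begin{proof}
By (M1) and the Howe--Moore theorem, $v$ is not fixed by $Z$.
So its image $\bar{v}$ in $\omega=\Pi_{Z,\psi}$ is nonzero for some nontrivial $\psi$.
We use the notation of Section \ref{subsec:heis}.
We have $d\leq s\leq u$, with equalities exactly when $\alpha\in\Sigma$.

The group $A$ acts on $\bar{v}$ by a character which agrees with $\chi$ on each $U_{\eta,x,s}$.
The pairing $\psi([-,-])$ between $U_{\eta,x,d-s}/U_{\eta,x,(d-s)+}$ and $U_{\alpha-\eta,x,s}/U_{\alpha-\eta,x,s+}$ is perfect.
Hence
\[
\bar{v}=nv_{0},\qquad v_{0}\in\omega^{A},\qquad n=\prod_{\eta}n_{\eta},
\]
where $n_{\eta}\in U_{\eta}(F)$ has depth exactly $d-s$ if $\alpha-\eta\in\Sigma$, and $n_{\eta}=1$ otherwise.
For $m\in M_{x,u}$, we have $n^{-1}mnm^{-1}\in AZ$, and $mv_{0}=v_{0}$ by Lemma \ref{lem:trivial}.
Therefore
\begin{equation}\label{eq:comm}
\chi(m)=\psi(n^{-1}mnm^{-1})\qquad(m\in M_{x,u}).
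\end{equation}

(1) Here $d=s=u$, so $n\in G_{x,0}$.
Replace $v$ by $n^{-1}v$.
Then $n=1$, and the assertion follows from \eqref{eq:comm}.

(2) Here $u>s$, so the left-hand side of \eqref{eq:comm} is $1$.
Suppose that $\{\eta,\alpha-\eta\}$ is the only pair in $\Sigma$.
Modulo $\Z$, we have $\eta(x)\equiv(\alpha-\eta)(x)\equiv s$ and $\alpha(x)\equiv d$.
Thus $u$ is an integer.
Write $n_{\eta}=u_{\eta}(a)$ and $n_{\alpha-\eta}=u_{\alpha-\eta}(b)$, and let $m\in M^{0}_{u}$.
In every other pair at least one component of $n$ is trivial, so that pair contributes an element of $A$ to the commutator.
Hence
\[
n^{-1}mnm^{-1}\equiv u_{\alpha}\bigl(\pm(\eta(m)-1)ab\bigr)\bmod A.
\]
Moreover $\eta(M^{0}_{u})=1+\pp^{u}$.
Indeed, in the split case there is a root $\gamma\perp\alpha$ with $\langle\gamma^{\vee},\eta\rangle=1$, and in the other case $\eta$ is given by a reduced norm.
Since $u+2(d-s)=d$, the displayed elements exhaust $Z_{x,d}$.
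This contradicts \eqref{eq:comm}.

(3) Again the left-hand side of \eqref{eq:comm} is $1$.
Suppose that the assertion fails.
Then $n_{\eta}=u_{\eta}(w)$ has depth exactly $d-s$ for some short root $\eta$.
Put $\gamma:=\alpha-2\eta$, a short root orthogonal to $\alpha$.
By the hypothesis on long roots, we may take $n=n_{\eta}n_{\gamma+\eta}$.
For $m=u_{\gamma}(y)\in U_{\gamma,x,u}$, the relation \eqref{eq:hex} gives
\[
n^{-1}mnm^{-1}\equiv u_{\alpha}\bigl(\pm\Trd(yw^{\#})\bigr)\bmod A.
\]
We have $\val(w^{\#})=2\val(w)$, because $D$ is a division algebra.
Also $\Trd$ maps the integers of $D$ onto those of $F$.
So these elements exhaust $Z_{x,d}$, again contradicting \eqref{eq:comm}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:root}}
We may assume $X\neq0$, and we are free to conjugate by $G_{x,0}$.

By (M1), $\Pi$ is spanned by the spaces $\Pi^{G_{y,0+}}$, where $y$ runs over the building.
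The projection onto the $\chi$-eigenspace is nonzero on one of them.
For that $y$, the character $\chi$ is trivial on $G_{x,s}\cap G_{y,0+}$.
After conjugation we have $y\in\A$.
Then $\chi$ is trivial on $Z_{G}(S)_{s}$, and on $U_{\eta,x,s}$ whenever $\eta(y)\geq\eta(x)$.
So the weights of $X$ lie in an open half-space.
In particular, $X$ is nilpotent and $\Sigma\neq\emptyset$.

The set $\Sigma$ contains a long root $\alpha$.
This is clear if $G$ is split.
Otherwise it follows from Lemma \ref{lem:supp} (3), because every short root occurs in some $N_{\alpha}$.
By Lemma \ref{lem:supp} (1), we may assume that $\chi$ is trivial on $M_{\alpha,x,s}$ and that
\[
\langle\alpha^{\vee},\eta\rangle<0\quad\text{for every $\eta\in\Sigma\setminus\{\alpha\}$}.
\]

Suppose that $\Sigma$ contains a long root $\gamma$ with $\langle\alpha^{\vee},\gamma\rangle=-1$.
Then $\delta:=\alpha+\gamma$ is a long root with $\langle\alpha^{\vee},\delta\rangle=1$.
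So $\delta\notin\Sigma$, and $\{\alpha,\gamma\}$ is the only pair in $\Sigma$ with sum $\delta$.
This contradicts Lemma \ref{lem:supp} (2) for $\delta$.
Hence $\Sigma$ contains no long root of $N_{-\alpha}/U_{-\alpha}$.
By Lemma \ref{lem:supp} (3) for $-\alpha$, it contains no short one either.

Thus $\Sigma\subset\{\pm\alpha\}$, and $\chi$ is trivial on $M^{0}_{s}$.
Every root of $(G,T)$ which is trivial on $S$ is a root of $M^{0}$.
So the only possible $T$-weights of $X$ are $0$ and $\pm\alpha$.
In other words, $X$ is a nilpotent element in the Lie algebra of a Levi subgroup of semisimple rank one.
By \cite[14.26]{Bor}, it is conjugate over $\kb$ to a multiple of $e_{\alpha}$.
\qed

\section{Instability of root elements}\label{sec:inst}

In this section, $G$, $H_{1}$, and $H_{2}$ are the split groups over the field $K:=\kb((z))$.
We prove the following.

\begin{prop}\label{prop:unstable}
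Let $X\in\g'(K)$ be a root element with $\kappa(X,\h_{1})=0$.
Then $0$ lies in the closure of $H_{2}(K)X$ for the $z$-adic topology.
\end{prop}

\subsection{Root elements}\label{subsec:rootel}
The scheme-theoretic stabilizer of the line $Ke_{\alpha}\subset\g'$ is the Heisenberg parabolic subgroup, as one checks on Lie algebras.
Hence every root element $X\in\g'(K)$ is $G(K)$-conjugate to a multiple of $e_{\alpha}$.
It determines a parabolic $K$-subgroup $P_{X}$ and a root group $U_{X}\cong\mathbb{G}_{a}$ with Lie algebra $KX$.
The root elements, together with $0$, form a Zariski closed cone.

By the Bruhat decomposition, two root elements $X,Y$ are simultaneously conjugate to multiples of root vectors.
So, if $\kappa(X,Y)=0$, then one of the following holds.
\begin{itemize}
\item[(R1)]
$[X,Y]=0$, and $U_{X}$ commutes with $U_{Y}$.
\item[(R2)]
$W:=[X,Y]$ is a root element, $X\in[\g,W]$, and $X$ lies in the Lie algebra of the unipotent radical of $P_{W}$.
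\end{itemize}

A root element satisfies $[X,[X,y]]=-2\kappa(X,y)X$ for all $y\in\g$.
Write $X=\sum_{\chi}X_{\chi}$ for its decomposition into $T_{1}$-weight vectors.
Let $h,h'\in X_{\ast}(T_{1})$, viewed also as elements of $\h_{1}$, and let $\delta\in X^{\ast}(T_{1})$.
Then
\begin{align}
\sum_{\chi}\chi(h)[X_{\chi},X_{\delta-\chi}]&=-2\kappa(X,h)X_{\delta},\label{eq:I0}\\
\sum_{\{\chi,\delta-\chi\}}\chi(h)[X_{\chi},X_{\delta-\chi}]&=-\kappa(X,h)X_{\delta}\qquad\text{if $\delta(h)=0$},\label{eq:I1}\\
\sum_{\{\chi,-\chi\}}\chi(h)\chi(h')\kappa(X_{\chi},X_{-\chi})&=-\kappa(X,h)\kappa(X,h'),\label{eq:I2}
\end{align}
where the last two sums are over unordered pairs.
Indeed, \eqref{eq:I0} is the weight $\delta$ part of the identity for $y=h$.
In characteristic zero, \eqref{eq:I1} is half of \eqref{eq:I0}, and \eqref{eq:I2} is half of the pairing of \eqref{eq:I0} for $\delta=0$ with $h'$.
On putting $X=ge_{\alpha}$, both become identities between regular functions of $g$ on the flat $\Z$-scheme $G$.
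Hence they hold in every characteristic, including $2$.

\subsection{Two lemmas on parabolic subgroups}
For a cocharacter $\lambda$, we write $P_{G}(\lambda)$ for the parabolic subgroup whose Lie algebra is the sum of the nonnegative weight spaces of $\lambda$.

\begin{lem}\label{lem:parab}
Every parabolic $K$-subgroup $P$ of $G$ containing $H_{1}$ equals $P_{G}(\lambda)$ for a cocharacter $\lambda$ of $H_{2}$ defined over $K$.
\end{lem}

\begin{proof}
We first work over $\overline{K}$.
By (D2), $H_{1}$ contains regular unipotent elements of two opposite Borel subgroups of $L_{1}$.
Each of them lies in a unique Borel subgroup of $L_{1}$, so $H_{1}$ lies in no proper parabolic subgroup of $L_{1}$.
By \cite[Corollary 3.22 and Proposition 3.12]{BMR}, $H_{1}$ is $G$-completely reducible and its reduced connected centralizer $C$ is reductive.
A torus of $C$ containing $T_{2}$ is central in $L_{1}$, so it equals $T_{2}$.
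By (D1), the roots of $(C,T_{2})$ are roots of $H_{2}$.
Hence $C=H_{2}$.
Complete reducibility means that $H_{1}$ lies in a Levi subgroup of $P$.
So $P=P_{G}(\lambda)$ for a cocharacter $\lambda$ of $H_{2}$ over $\overline{K}$.

The $K$-group scheme $P\cap H_{2}$ becomes $P_{H_{2}}(\lambda)$ over $\overline{K}$.
It is therefore a parabolic $K$-subgroup of the split group $H_{2}$, and it contains a split maximal torus.
We conjugate $\lambda$ into this torus by an element of $(P\cap H_{2})(\overline{K})$.
This does not change $P_{G}(\lambda)$.
\end{proof}

\begin{lem}\label{lem:borel}
Suppose $H_{2}\neq\Gt$.
Then every Borel $K$-subgroup of $L_{2}$ is $H_{2}(K)$-conjugate to one containing $T$.
\end{lem}

\begin{proof}
It suffices to show that the set of such conjugates is closed under adjacency in the spherical building of $L_{2}(K)$.
Consider a panel containing two Borel subgroups $B,B'\supset T$, and let $\zeta$ be the root of $B$ which is not a root of $B'$.
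Any other chamber of the panel is both a $U_{-\zeta}(K)$-conjugate of $B$ and a $U_{\zeta}(K)$-conjugate of $B'$.
If $U_{\zeta}\subset H_{2}$, we are done.
Otherwise $\zeta$ is folded with one other root $\zeta'$, and one of $\pm\zeta'$ is a root of both $B$ and $B'$.
If it is $-\zeta'$, then $u_{-\zeta}(c)$ has the same effect on $B$ as $u_{-\zeta}(c)u_{-\zeta'}(\pm c)\in H_{2}(K)$.
If it is $\zeta'$, then $u_{\zeta}(c)$ has the same effect on $B'$ as $u_{\zeta}(c)u_{\zeta'}(\pm c)\in H_{2}(K)$.
\end{proof}

\subsection{Weight components of a root element orthogonal to $\h_{1}$}\label{subsec:weights}
Let $X$ be as in Proposition \ref{prop:unstable}, and let $\uu$ be the span of $H_{1}(K)X$.
This is an $H_{1}$-submodule of $\g'$ orthogonal to $\h_{1}$.
By (D1), its nonzero weights are short roots of $H_{1}$.
The right-hand sides of \eqref{eq:I0}--\eqref{eq:I2} vanish.
Every $H_{1}(K)$-conjugate of $X$ satisfies the same hypothesis as $X$, so any relation that we prove among the $X_{\chi}$ also holds for these conjugates.

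When $H_{1}=H$, we write $x_{\beta}\in\OO$ for the octonion corresponding to $X_{\beta}$ under (D3).
It has trace zero, since $\kappa(X,e_{-\beta})=0$.
It also has norm zero.
Indeed, $\beta$ is a vertex of the convex hull of the short roots, so $X_{\beta}$ is a limit of rescaled $T_{1}$-conjugates of $X$.
Thus $X_{\beta}$ is zero or a root element.
In the latter case $T_{1}\subset P_{X_{\beta}}$, so $X_{\beta}$ is conjugate under $Z_{G}(T_{1})$ to a multiple of a root vector of $G$, and these have norm zero.
In particular, $x_{\beta}^{2}=0$.

If $\delta$ is a root of $H$ and $\beta$, $\beta-\delta$ are short roots, then replacing $X$ by $u_{\delta}(c)X$ replaces $x_{\beta}$ by $x_{\beta}\pm cx_{\beta-\delta}$.
If $\beta-\delta$ is not a weight, then $x_{\beta}$ is unchanged.

\begin{lem}\label{lem:iso}
We have $\kappa(\uu,\uu)=0$.
\end{lem}

\begin{proof}
We claim that $\kappa(X_{\beta},X_{-\beta})=0$ for every short root $\beta$.

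Suppose $H_{1}\neq\Ff$.
Write the short roots as $\varepsilon_{i}-\varepsilon_{j}$.
By (D1), there are cocharacters $h_{l}$ with $(\varepsilon_{i}-\varepsilon_{j})(h_{l})=\delta_{il}-\delta_{jl}$.
The claim for $\beta=\varepsilon_{i}-\varepsilon_{j}$ is \eqref{eq:I2} with $(h,h')=(h_{i},h_{j})$.

Suppose $H_{1}=\Ff$, and let $b$ be the polar form of the norm of $\OO$.
Let $\beta,\gamma$ be orthogonal short roots, so that $\beta\pm\gamma$ are long roots.
Since the $\beta$-component of $u_{\beta-\gamma}(c)X$ has norm zero, we get $b(x_{\beta},x_{\gamma})=0$.
Applying this relation to $u_{\beta+\gamma}(c)X$ and taking the coefficient of $c$, we get
\[
b(x_{\beta},x_{-\beta})=\pm b(x_{\gamma},x_{-\gamma}).
\]
There are eight short roots which are equal, opposite, or orthogonal to $\beta$.
If $b(x_{\beta},x_{-\beta})\neq0$, then the corresponding eight octonions have an invertible Gram matrix.
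This is impossible, because they lie in the $7$-dimensional space of trace zero octonions.

The claim gives $\kappa(X,tX)=\kappa(X_{0},X_{0})=\kappa(X,X)=0$ for $t\in T_{1}(K)$.
Applying this to conjugates of $X$, we get $\kappa(X,gX)=0$ for every $H_{1}(K)$-conjugate $g$ of an element of $T_{1}(K)$.
Such elements are Zariski dense in $H_{1}$, and the lemma follows.
\end{proof}

We record two consequences.
\begin{itemize}
\item[(U1)]
We have $\kappa([\uu,\uu],\h_{1})=\kappa(\uu,[\uu,\h_{1}])=0$.
So no long root is a weight of $[\uu,\uu]$.
\item[(U2)]
Let $H_{1}=H$.
By (D3), the subspace $\uu_{\beta}\subset\OO$ does not depend on the short root $\beta$.
It is spanned by pairwise orthogonal elements of norm and trace zero.
Hence its elements anticommute, and the norm vanishes on it.
Its dimension is at most $3$, since a totally singular $4$-dimensional subspace is its own orthogonal complement and so is not orthogonal to $1$.
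\end{itemize}
In particular, when $H_{1}=H$, we have $[X_{\beta},X_{\gamma}]=\pm x_{\beta}x_{\gamma}$ for short roots at angle $120^{\circ}$.

\begin{lem}\label{lem:comm}
If $\chi+\chi'\neq0$, then $[X_{\chi},X_{\chi'}]=0$.
\end{lem}

\begin{proof}
By (U1), we may assume that $\delta:=\chi+\chi'$ is a short root.
It suffices to treat the case where $\chi$ and $\chi'$ are short roots, since \eqref{eq:I0} with $\delta(h)=1$ then gives $[X_{\delta},X_{0}]=0$.

If $H_{1}\neq\Ff$, then up to order $\chi=\varepsilon_{i}-\varepsilon_{l}$ and $\chi'=\varepsilon_{l}-\varepsilon_{j}$.
The assertion is \eqref{eq:I1} with $h=h_{l}$.

Let $H_{1}=\Ff$.
In the usual coordinates, we may assume $\delta=(1,0,0,0)$.
For a triple of signs $\sigma$, let $X_{\sigma}$ and $x_{\sigma}$ denote the component of weight $\frac{1}{2}(1,\sigma)$.
The pairs of short roots with sum $\delta$ are indexed by $\{\sigma,-\sigma\}$, where $\sigma$ runs over the four triples with an even number of minus signs.
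By \eqref{eq:I1} with $h=(0,1,1,0)$, $(0,1,0,1)$, and $(0,0,1,1)$, the four brackets $[X_{\sigma},X_{-\sigma}]$ are equal.
In particular,
\[
x_{+++}\,x_{---}=\pm x_{+--}\,x_{-++}.
\]
Apply this to $u_{\theta}(c)X$ with $\theta=(0,-1,-1,0)$.
Of the four factors only $x_{---}$ changes, and we get $x_{+++}\,x_{++-}=0$.
By the Weyl group, $x_{\beta}x_{\gamma}=0$ for all short roots at angle $60^{\circ}$.
So the $4\times4$ matrix $(x_{\sigma}x_{-\sigma'})$ is diagonal, and its diagonal entries agree up to sign.
If they were nonzero, the four $x_{\sigma}$ would be linearly independent, contrary to (U2).
\end{proof}

Put $W_{\beta}:=[X_{\beta},X_{-\beta}]$.
By Lemma \ref{lem:comm}, for $t\in T_{1}(K)$ we have
\begin{equation}\label{eq:W}
[X,tX]=\sum_{\beta\ \mathrm{short}}\beta(t)^{-1}W_{\beta}.
\end{equation}
In particular, $[X,tX]$ is fixed by $T_{1}$.

\begin{lem}\label{lem:inv}
If $H_{1}=H$, then each $W_{\beta}$ is fixed by $H_{1}$.
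\end{lem}

\begin{proof}
Let $\beta,\gamma$ be short roots at angle $120^{\circ}$.
Lemma \ref{lem:comm} gives $x_{\beta}x_{\gamma}=0$.
Applying this relation to $u_{-\beta}(c)X$ and to $u_{\beta+\gamma}(c)X$, we get
\[
x_{\beta}x_{\beta+\gamma}=0,\qquad x_{\beta}x_{-\beta}=\pm x_{\gamma}x_{-\gamma}.
\]
Consider the six roots $\pm\beta,\pm\gamma,\pm(\beta+\gamma)$.
The product of two of the corresponding octonions vanishes unless the roots are opposite, and the products for opposite roots agree up to sign.
By (U2), the six octonions are linearly dependent.
Hence $x_{\beta}x_{-\beta}=0$.

Now let $\delta\neq\pm\beta$ be a root of $H$.
We have
\[
[e_{\delta},W_{\beta}]=[[e_{\delta},X_{\beta}],X_{-\beta}]+[X_{\beta},[e_{\delta},X_{-\beta}]].
\]
If $\delta$ is long, this vanishes by (U1).
If $\delta$ is short, then $[e_{\delta},X_{\pm\beta}]\in\uu$ is zero unless $\delta\pm\beta$ is a short root.
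In that case the corresponding term is $\pm x_{\beta}x_{-\beta}=0$.
Since $2\delta$ is not a weight of $\g'$, it follows that $U_{\delta}$ fixes $W_{\beta}$.
These groups generate $H$, because $\beta$ lies in a subsystem of type $\mathrm{A}_{2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:unstable}}
We argue by induction on the dimension of the $H_{2}$-orbit of $X$.

\subsubsection{The case where $[X,gX]=0$ for all $g\in H_{1}(K)$}
By Lemma \ref{lem:iso} and (R1), the groups $U_{gX}$ commute with each other.
Choose finitely many whose Lie algebras span $\uu$.
Their product is a split unipotent $K$-group, so it fixes a $K$-point of the flag variety of $G$ (\cite[15.2]{Bor}).
Thus $\uu$ lies in the Lie algebra of the unipotent radical of a Borel $K$-subgroup.
In other words, $\uu$ is uniformly unstable over $K$.

We apply the rational Kempf--Hesselink theorem (\cite[Theorem 4.5]{BMRT}), which holds over any field.
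It gives a parabolic $K$-subgroup $P$ such that $\uu$ lies in the Lie algebra of the unipotent radical of $P$, and $P(K)$ contains the stabilizer of $\uu$ in $G(K)$.
Then $P$ contains $H_{1}(K)$, hence $H_{1}$.
By Lemma \ref{lem:parab}, $P=P_{G}(\lambda)$ for a $K$-cocharacter $\lambda$ of $H_{2}$.
So $\lambda(z^{n})X\rightarrow0$ as $n\rightarrow\infty$.

\medbreak
In the remaining cases, we use the density argument from the proof of Lemma \ref{lem:iso}.
After replacing $X$ by an $H_{1}(K)$-conjugate, we may assume that $W:=[X,tX]$ is nonzero for some $t\in T_{1}(K)$.
Then (R2) applies.

\subsubsection{The case where $W\neq0$ and $H_{1}=H$}
By \eqref{eq:W} and Lemma \ref{lem:inv}, we have $H_{1}\subset P_{W}$.
So $P_{W}=P_{G}(\lambda)$ for a $K$-cocharacter $\lambda$ of $H_{2}$, by Lemma \ref{lem:parab}.
By (R2), $\lambda(z^{n})X\rightarrow0$.

\subsubsection{The case where $W\neq0$ and $H_{1}=\Gt$}
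By \eqref{eq:W}, we have $T_{1}\subset P_{W}$.
So $P_{W}\cap L_{2}$ is a parabolic $K$-subgroup of $L_{2}=Z_{G}(T_{1})$.
By Lemma \ref{lem:borel}, after conjugating $X$ by $H_{2}(K)$ we may assume $T\subset P_{W}$.
Then $W$ is a multiple of $e_{\zeta}$ for a root $\zeta$ of $L_{2}$.
Let $\lambda$ be the coroot of $H_{2}$ attached to $\zeta|_{T_{2}}$.
Then $W$ has $\lambda$-weight $2$.
As $H_{2}\neq\Gt$, (D1) shows that every $\lambda$-weight of $\g$ is at least $-2$.
Hence $X\in[\g,W]$ has only nonnegative weights, and
\[
X':=\lim_{n\rightarrow\infty}\lambda(z^{n})X
\]
exists.
It is zero or a root element orthogonal to $\h_{1}$.
We have $[X',tX']=\lim\lambda(z^{n})W=0$, so $X'$ is not in the geometric $H_{2}$-orbit of $X$.
Its orbit therefore has smaller dimension, and we conclude by induction.
\qed

\subsection{Passage to Moy--Prasad quotients}

\begin{cor}\label{cor:graded}
Let $x=(x_{1},x_{2})\in\A_{1}\times\A_{2}$ and $s\in\R$.
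Let $X\in\g'(\kb)$ be a root element orthogonal to $\h_{1}$, all of whose weights satisfy $\alpha(x)\equiv-s\bmod\Z$.
Then $X$ is unstable for the reductive quotient $R$ of $H_{2}$ at $x_{2}$.
\end{cor}

\begin{proof}
Decompose $X$ into $T$-weight vectors and put
\[
\widetilde{X}:=\sum_{\alpha}z^{-s-\alpha(x)}X_{\alpha}\in\g'(K)_{x,-s}.
\]
Extend $n\mapsto z^{n}$ to a homomorphism $\R\rightarrow\overline{K}^{\times}$.
Then $\widetilde{X}$ is $z^{-s}$ times the conjugate of $X$ by the element $z^{-x}$ of $(T_{1}\times T_{2})(\overline{K})$.
So $\widetilde{X}$ is a root element orthogonal to $\h_{1}$.
By Proposition \ref{prop:unstable}, there is $g\in H_{2}(K)$ with $g\widetilde{X}\in\g'(K)_{x,(-s)+}$.

Write $g=g_{1}ng_{2}$, where $g_{1},g_{2}$ lie in the parahoric subgroup of $H_{2}(K)$ at $x_{2}$ and $n$ normalizes $T_{2}$.
Put $y:=n^{-1}x$, so that $y-x\in X_{\ast}(T_{2})_{\R}$.
Then
\[
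g_{2}\widetilde{X}\in\g'(K)_{x,-s}\cap\g'(K)_{y,(-s)+}.
\]
The leading term of this element at $x$ is $\bar{g}_{2}X$, where $\bar{g}_{2}\in R(\kb)$ is the image of $g_{2}$.
So every weight $\alpha$ of $\bar{g}_{2}X$ satisfies $\alpha(y)>\alpha(x)$.
Hence $\bar{g}_{2}X$ is unstable for $T_{2}\subset R$.
\end{proof}

\section{Depth preserving property of the exceptional theta correspondences}\label{sec:theta}

We return to the four dual pairs over $F$.

\subsection{Generators for the space of fixed vectors}

\begin{thm}\label{thm:gen}
Let $x_{1}\in\A_{1}$ and $r\geq0$, and put $J:=H_{1,x_{1},r+}$.
Then $\Pi^{J}$ is generated, as a representation of $H_{2}(F)$, by the spaces $\Pi^{G_{(x_{1},y),r+}}$ with $y\in\A_{2}$.
\end{thm}

\begin{proof}
Let $\Pi'\subset\Pi^{J}$ be the subrepresentation generated by these spaces, and suppose $\Pi'\neq\Pi^{J}$.
For $y\in\A_{2}$ and $s\geq r$, put
\[
V(y,s):=\Pi^{J}\cap\Pi^{G_{(x_{1},y),s+}}.
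\]
Let $\Omega$ be the set of $(y,s)$ such that $V(y,s)\not\subset\Pi'$.
It is nonempty, since $\Pi$ is smooth.
It is closed, since $V(y',s')\subset V(y,s)$ for all $(y',s')$ near $(y,s)$.
It is also stable under the affine Weyl group of $H_{2}$, which acts cocompactly on $\A_{2}$.
So we can choose $(y,s)\in\Omega$ with $s$ minimal.
By the definition of $\Pi'$, we have $s>r$.

Put $x:=(x_{1},y)$.
Since $J\subset G_{x,0+}$, we have $[J,G_{x,s}]\subset G_{x,s+}$.
So the abelian group $G_{x,s}/G_{x,s+}$ acts on $V(y,s)$.
Choose an eigenvector $v\notin\Pi'$, with character $\chi_{X}$.
As $s>r$, the group $H_{1,x_{1},s}\subset J$ fixes $v$.
Thus $X$ annihilates the weight spaces of $\h_{1}(\kb)$ with $\beta(x_{1})\equiv s\bmod\Z$.
It annihilates the others because of the congruence satisfied by its own weights.
Hence $\kappa(X,\h_{1})=0$.

By Proposition \ref{prop:root} and Corollary \ref{cor:graded}, $X$ is zero or unstable for the reductive quotient of $H_{2}$ at $y$.
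Since $k$ is perfect, Kempf's theorem (\cite{Kem}) gives a destabilizing cocharacter defined over $k$.
After translating $v$ by an element of $H_{2,y,0}$, we may assume that it is a cocharacter $\lambda$ of the maximal split subtorus of $T_{2}$.
(If $X=0$, take $\lambda=0$. When $H_{2}=\PD$, this is the only possibility.)
Lemma \ref{lem:move} now gives $v\in V(y+\varepsilon\lambda,s')$ for some $s'$ with $r\leq s'<s$.
This contradicts the minimality of $s$.
\end{proof}

\subsection{Comparison of depths}

\begin{thm}\label{thm:theta}
Let $\pi_{1}$ and $\pi_{2}$ be irreducible representations of $H_{1}(F)$ and $H_{2}(F)$ such that $\pi_{1}\boxtimes\pi_{2}$ is a quotient of $\Pi$.
Then $\depth(\pi_{1})=\depth(\pi_{2})$.
\end{thm}

\begin{proof}
Put $r:=\depth(\pi_{1})$.
Choose $x_{1}\in\A_{1}$ such that $\pi_{1}^{J}\neq0$ for $J=H_{1,x_{1},r+}$.
The map $\Pi^{J}\rightarrow\pi_{1}^{J}\boxtimes\pi_{2}$ is surjective.
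By Theorem \ref{thm:gen}, it is nonzero on $\Pi^{G_{(x_{1},y),r+}}$ for some $y\in\A_{2}$.
So $\pi_{2}$ has a nonzero vector fixed by $H_{2,y,r+}$, and $\depth(\pi_{2})\leq r$.
Exchanging $H_{1}$ and $H_{2}$ gives the opposite inequality.
\end{proof}

\section{Depth preserving property of the local Langlands correspondence for $\Gt$}\label{sec:LLC}

\subsection{Known cases}\label{subsec:known}
The local Langlands correspondence for inner forms of $\GL_{n}$ preserves depth for every $p$ (\cite{ABPS}).
The same holds for $\PD$ and $\PGL_{3}$, since their Moy--Prasad subgroups of positive depth are the images of those of $D^{\times}$ and $\GL_{3}(F)$.
For symplectic groups we use Arthur's correspondence (\cite{Art}), as in Theorem \ref{thm:GS}.
The following is a consequence of the ramification theorem of Blondel--Henniart--Stevens.

\begin{prop}\label{prop:Sp}
If $p$ is odd, then every irreducible representation $\tau$ of $\Sp_{2n}(F)$ has the same depth as its $L$-parameter.
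\end{prop}

\begin{proof}
The depth of $\tau$ is that of its supercuspidal support (\cite[Theorem 5.2]{MP96}).
The $L$-parameter of $\tau$ and that of its supercuspidal support have the same restriction to inertia (\cite{Moe,Xu}).
By the case of general linear groups, we may therefore assume that $\tau$ is supercuspidal.

Then $\tau$ contains a skew semisimple character attached to a stratum $[\Lambda,m,0,\beta]$.
Let $\Theta_{i}$ be the endo-classes of its simple components.
If $\beta=0$, then $\tau$ has depth zero.
Otherwise $\tau$ contains the fundamental stratum $[\Lambda,m,m-1,\beta]$, so its depth is $m$ divided by the period of $\Lambda$.
In both cases, $\depth(\tau)$ is the largest of the normalized levels of the $\Theta_{i}$.

By \cite[Section 7]{BHS}, the endo-classes in the supercuspidal support of the transfer of $\tau$ to $\GL_{2n+1}(F)$ are the squares $\Theta_{i}^{2}$ and the trivial endo-class.
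Squaring replaces $\beta$ by $2\beta$, so it does not change levels.
Hence the transfer has the same depth as $\tau$, and we conclude by the case of $\GL_{2n+1}$.
\end{proof}

\subsection{Odd residual characteristic}

\begin{thm}\label{thm:odd}
If $p$ is odd, then $\depth(\pi)=\depth(\LL(\pi))$ for every irreducible representation $\pi$ of $\Gt(F)$.
\end{thm}

\begin{proof}
Let $\sigma$ be as in Theorem \ref{thm:GS}.
By Theorem \ref{thm:theta}, we have $\depth(\pi)=\depth(\sigma)$.
Composition with an injective homomorphism does not change the depth of an $L$-parameter.
So, if $\sigma$ is a representation of $\PD$, the assertion follows from Theorem \ref{thm:GS} (1) and Section \ref{subsec:known}.

Suppose that $\sigma$ is a representation of $\PGSp_{6}(F)$.
Since $p$ is odd, the isogeny $\Sp_{6}\rightarrow\PGSp_{6}$ induces isomorphisms between Moy--Prasad subgroups of positive depth.
The constituents of $\sigma|_{\Sp_{6}(F)}$ are conjugate under $\PGSp_{6}(F)$, so they all have depth equal to $\depth(\sigma)$.
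Now apply Proposition \ref{prop:Sp} and Theorem \ref{thm:GS} (2).
\end{proof}

\subsection{Residual characteristic two}
For $F=\mathbb{Q}_{2}$, the parameter below is of the kind called simple wild by Gross--Reeder (\cite{GR}).

\begin{lem}\label{lem:param}
If $p=2$, then $\Gt$ has an $L$-parameter of depth $1/7$.
\end{lem}

\begin{proof}
Let $\varpi'$ be a seventh root of a uniformizer of $F$, and put $F':=F(\mu_{7},\varpi')$.
This is a tame Galois extension of $F$ with group $\Gamma=\mu_{7}\rtimes C$, where $C$ has order $1$ or $3$.
Its residue field $k'$ contains $\F_{8}$.
For $a\in\F_{8}$, consider the character of $F'^{\times}$ which is trivial on $\varpi'$ and on the roots of unity of odd order, and which is given on principal units by
\[
1+\varpi'y\mapsto(-1)^{\mathrm{Tr}_{k'/\F_{2}}(a\bar{y})}.
\]
These characters form a group isomorphic to $(\Z/2)^{3}$, on which $\Gamma$ acts faithfully.
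The corresponding abelian extension $F''$ of $F'$ is Galois over $F$.
Since $\Gamma$ has odd order, $\mathrm{Gal}(F''/F)\cong(\Z/2)^{3}\rtimes\Gamma$.
The largest upper ramification break of $F''/F'$ is $1$, so that of $F''/F$ is $1/7$.

The sign changes of a standard basis of the complex octonions give a subgroup $(\Z/2)^{3}\subset\Gt(\C)$, whose normalizer is an extension of $\GL_{3}(\F_{2})$ by $(\Z/2)^{3}$.
The inverse image of $\Gamma\subset\GL_{3}(\F_{2})$ is again $(\Z/2)^{3}\rtimes\Gamma$.
So $\mathrm{Gal}(F''/F)$ embeds in $\Gt(\C)$.
\end{proof}

\begin{lem}\label{lem:seventh}
No irreducible representation of $\Gt(F)$ has depth $1/7$.
\end{lem}

\begin{proof}
Suppose that $\pi$ has depth $r=1/7$.
Take a character of a Moy--Prasad quotient of depth $r$ which occurs in $\pi$, at a point $x$ of the standard apartment.
Since $r\notin\Z$, it is supported on a set $\Sigma$ of roots $\alpha$ with $\alpha(x)\equiv r\bmod\Z$.
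By Lemma \ref{lem:move} and the minimality of $r$, the set $\Sigma$ is not contained in an open half-plane.
It contains no two opposite roots, since $2r\notin\Z$.
So it contains pairwise non-proportional roots $\alpha_{1},\alpha_{2},\alpha_{3}$ with
\[
m_{1}\alpha_{1}+m_{2}\alpha_{2}+m_{3}\alpha_{3}=0,
\]
where $m_{i}$ is the index in the root lattice of the lattice spanned by the other two roots.
Evaluating at $x$ shows that $7$ divides $m_{1}+m_{2}+m_{3}$.

The index is $3$ for two long roots, $2$ for two orthogonal roots, and $1$ otherwise.
So $(m_{1},m_{2},m_{3})$ is a permutation of $(3,3,1)$ or of $(3,2,2)$.
In the first case all three roots are long, which forces all three indices to be $3$.
In the second case two of the roots are orthogonal to the third, hence proportional.
Both are contradictions.
\end{proof}

\begin{thm}\label{thm:two}
If $p=2$, then there is an irreducible representation $\pi$ of $\Gt(F)$ with $\depth(\pi)\neq\depth(\LL(\pi))$.
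\end{thm}

\begin{proof}
The map $\LL$ is surjective, so this follows from Lemmas \ref{lem:param} and \ref{lem:seventh}.
\end{proof}

\begin{rem}
Theorem \ref{thm:theta} holds for $p=2$, so the failure in Theorem \ref{thm:two} already occurs between representations of $\PGSp_{6}(F)$ and their parameters in $\SO_{7}(\C)$.
For $p=2$, the equality $\depth(\pi)=\depth(\LL(\pi))$ remains true whenever $\pi$ corresponds to a representation $\sigma$ of $\PD$ or $\PGL_{3}(F)$.
Indeed, in both cases $\LL(\pi)$ is the composite of the $L$-parameter of $\sigma$ with $\SL_{3}(\C)\subset\Gt(\C)$ (\cite[Section 3.2]{GS23b}), and the first paragraph of the proof of Theorem \ref{thm:odd} applies.
For the remaining representations in residual characteristic two, we do not determine $\depth(\pi)$ in terms of $\LL(\pi)$.
\end{rem}

\end{document}
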